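\documentclass[12pt,fleqn]{article}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Nowhere-zero 6-flows on signed supereulerian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\small{
We prove Bouchet's 6-flow conjecture for all signed graphs with a spanning closed trail, and in particular for all
signed hamiltonian graphs. The value 6 is best possible for this class, for which the best previous bound was 8.

The result extends the theorem of Schubert and Steffen on Kotzig-graphs, and it removes the parity hypothesis from a
theorem of Wen, Sun and Zhang. It follows that the integer flow spectrum of a hamiltonian cubic graph on more than
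two vertices contains $\{3,4\}$ and is contained in $\{3,4,5,6\}$.
}}
\end{abstract}

\section{Introduction}

We consider finite graphs and allow loops and parallel edges. A {\em circuit} is a connected 2-regular graph.
A graph is {\em supereulerian} if some closed trail visits all of its vertices.

A {\em signature} of a graph $G$ is a map $\sigma : E(G) \rightarrow \{\pm 1\}$. It divides the edges of the
{\em signed graph} $(G,\sigma)$ into {\em positive} and {\em negative} ones. {\em Switching} at a vertex $v$ changes
the sign of every edge with exactly one end at $v$. A circuit is {\em balanced} if the product of its signs is $1$, and a
signed graph is {\em balanced} if all its circuits are. This holds precisely when switchings can make every
edge positive. We say that an edge $e$ is {\em critical} if $(G,\sigma)$ is unbalanced and deleting $e$ makes it balanced.

Since we will add flows, it is convenient to describe them without a reference orientation.
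Every edge consists of two half-edges, one at each end. An {\em edge function} $f$ assigns an integer to each half-edge,
so that $f(h') = -\sigma(e) f(h)$ for the half-edges $h,h'$ of an edge $e$. The number $f(h)$ is the amount that leaves the end of
$h$ through $h$, and $|f(e)|$ denotes the common value of $|f(h)|$ and $|f(h')|$. If $e=uv$ is positive and $f$ has the value
$a$ on its half-edge at $u$, then $f$ {\em sends} $a$ from $u$ to $v$. Edge functions on subgraphs are extended by zero.

The {\em boundary} $\delta f(v)$ is the sum of the values of $f$ on the half-edges at $v$. If $\delta f = 0$, then $f$ is a
{\em flow}, and it is a {\em nowhere-zero $k$-flow} if moreover $0 < |f(e)| < k$ for all $e \in E(G)$.
This agrees with the usual definition by bidirected edges. When we switch at $v$, we negate $f$ on the half-edges at $v$.
So switching does not affect the existence of nowhere-zero $k$-flows.

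A signed graph is {\em flow-admissible} if it has a nowhere-zero $k$-flow for some $k$, and the least such $k$ is its
{\em integer flow number} $F((G,\sigma))$. A flow-admissible signed graph has no critical edge. Indeed, a critical edge $e$ can be
made the only negative edge by switching, and then summing the boundary of a flow $f$ over all vertices gives $|f(e)| = 0$.
The {\em integer flow spectrum} $\overline{{\cal S}}(G)$, introduced by Schubert and Steffen \cite{SS}, is the set of the numbers
$F((G,\sigma))$ over all signatures $\sigma$ for which $(G,\sigma)$ is flow-admissible.

\begin{conjecture} [\cite{Bouchet}] \label{Bouchet_conj}
Every flow-admissible signed graph has a nowhere-zero 6-flow.
\end{conjecture}

Bouchet proved this with 216 in place of 6. The bound was lowered to 30 by Z\'yka \cite{Zyka}, to 11 by
DeVos et al.~\cite{DLLLZZ}, to 9 by Han et al.~\cite{HLLZ}, and recently to 8 by Echeverr\'ia and Henderschedt \cite{EH}.
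The conjecture itself is known, among other cases, for 4-edge-connected graphs \cite{RZ}, for series-parallel graphs \cite{KR}, and for
cyclically 5-edge-connected cubic graphs \cite{Nurse}.

Our starting point is a result on {\em Kotzig-graphs}, that is, cubic graphs with a proper 3-edge-coloring in which every two color
classes form a hamiltonian circuit.

\begin{theorem} [\cite{SS}] \label{Kotzig}
Conjecture \ref{Bouchet_conj} holds for signed Kotzig-graphs.
\end{theorem}

For graphs with just one hamiltonian circuit, Li et al.~\cite{LLLZZ} obtained the bound 8. Luo et al.~\cite{LMSZ}
extended this bound to all signed graphs whose underlying graph has a nowhere-zero 4-flow. The closest earlier result
is due to Wen, Sun and Zhang. It reaches the bound 6 under a condition on the signature.

\begin{theorem} [\cite{WSZ}] \label{even_trail}
Conjecture \ref{Bouchet_conj} holds for signed graphs that have a spanning closed trail with an even number of negative edges.
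\end{theorem}

We show that no condition on the signature is needed.

\begin{theorem} \label{main_theorem}
Let $(G,\sigma)$ be a flow-admissible signed graph. If $G$ is supereulerian, then $F((G,\sigma)) \leq 6$.
\end{theorem}

Section \ref{unbalanced} contains the new case, cubic graphs with an unbalanced hamiltonian circuit.
Section \ref{balanced} treats cubic graphs with a balanced hamiltonian circuit. This case is covered by Theorem \ref{even_trail}, and we include a
short proof so that Theorem \ref{main_theorem} depends on nothing but Tutte's factor theorem.
In Section \ref{spectrum} we deduce Theorem \ref{main_theorem}, observe that it is sharp, and apply it to flow spectra.
We do not prove Conjecture \ref{Bouchet_conj} in general. Section \ref{remarks} describes where the method stops.

\section{Unbalanced hamiltonian circuits} \label{unbalanced}

Throughout this section $(G,\sigma)$ is a signed cubic graph with an unbalanced hamiltonian circuit $H$.
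Let $Y$ be the set of chords of $H$, and let $R$ and $B$ be the two 1-factors of $H$.
Exactly one of $R$ and $B$ contains an odd number of negative edges. So we can choose the names such that
the 2-factor $R \cup Y$ contains an even number of negative edges. Then $R \cup Y$ has an even number of unbalanced circuits,
and we distinguish whether this number is positive or zero. The parities of such 2-factors are also the basis of the proofs in
\cite{LLLZZ,SS,WSZ}.

A {\em unit function} on a circuit $Z$ is an edge function $y$ on $Z$ with $|y(e)| = 1$ for all $e \in E(Z)$.
By sending one unit around $Z$ we obtain the following two facts. If $Z$ is balanced, then it has a unit function with $\delta y = 0$.
If $Z$ is unbalanced and $v \in V(Z)$, then it has a unit function with value $1$ on both half-edges at $v$ and with boundary $0$ at all other
vertices. In the second case $\delta y(v) = 2$, and $-y$ has boundary $-2$ at $v$.

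\begin{lemma} \label{odd_circuit}
If $R \cup Y$ has an unbalanced circuit, then $(G,\sigma)$ has a nowhere-zero 6-flow.
\end{lemma}
{\bf Proof.} Let $Z, Z_1, \dots, Z_m$ be the unbalanced circuits of $R \cup Y$, so that $m$ is odd.
For $i \in \{1, \dots, m\}$ choose an edge $r_i \in R \cap E(Z_i)$ and an end $v_i$ of $r_i$.

A chord $c = uw$ divides $H$ into two paths with ends $u$ and $w$. Since $H$ is unbalanced, exactly one of them forms a balanced circuit with $c$.
Denote this path by $A_c$ and the other one by $A'_c$.

\begin{claim} \label{good_chord}
There is a chord $c \in E(Z)$ such that $A_c$ contains an odd number and $A'_c$ an even number of the vertices $v_1, \dots, v_m$.
\end{claim}
{\bf Proof.} Let $\sigma'$ arise from $\sigma$ by changing the signs of $r_1, \dots, r_m$. With respect to $\sigma'$, the circuit $H$ is balanced,
because $m$ is odd, and $Z$ is still unbalanced. Switch $\sigma'$ so that all edges of $H$ are positive. Then $Z$ has a negative edge, which must be a chord $c$.
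The circuit $A_c + c$ is unbalanced with respect to $\sigma'$ and balanced with respect to $\sigma$.
Hence $A_c$ contains an odd number of the edges $r_i$, and $A'_c$ contains an even number of them.
No $r_i$ is incident with an end of $c$, so $v_i$ is an inner vertex of the path that contains $r_i$. $\square$

Let $c = uw$ be such a chord, and let $e_0 = uu'$ be the edge of $A'_c$ at $u$, where $u' = w$ is possible.
Switch $\sigma$ so that all edges of the hamiltonian path $P = H - e_0$ are positive. Then $e_0$ is negative, and $c$ is positive since $A_c \subseteq P$.
Direct $P$ from $u'$ to $u$. It follows $A'_c$ up to $w$, and then it follows $A_c$.

We define an edge function $x$ on $H + c$. On both half-edges of $e_0$ it has the value $-2$, so that two units enter each of $u$ and $u'$.
Along $c$ it sends 2 from $u$ to $w$. Along every edge of $P$ it sends 2 or 4 in the forward direction.
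This amount is determined by starting with the two units that enter $u'$, and changing between 2 and 4 exactly at the
vertices $w, v_1, \dots, v_m$.

By Claim \ref{good_chord}, an even number of changes precede $w$. So the amount rises from 2 to 4 at $w$.
The additional two units are supplied by $c$, and therefore $\delta x(w) = 0$.
An odd number of changes follow $w$, so the last edge of $P$ carries 2. Thus four units enter $u$ and two units leave it. Altogether,
$$\delta x(u) = -2, \qquad \delta x(v_i) = \pm 2 \quad (1 \leq i \leq m),$$
and $\delta x = 0$ at all other vertices.

Now choose unit functions on the circuits of $R \cup Y$. On $Z$ take the one with value 1 on both half-edges at $u$ and boundary 0 elsewhere.
On $Z_i$ take one with boundary $-\delta x(v_i)$ at $v_i$ and boundary 0 elsewhere. On each balanced circuit take one with boundary 0.
Let $y$ be their sum. Then $f = x + y$ is a flow.

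We have $|f(e)| \in \{2,4\}$ for $e \in B$, and $|f(e)| \in \{1,3,5\}$ for $e \in R$. Every chord $e \neq c$ has $|f(e)| = 1$.
On the half-edge of $c$ at $u$, the functions $x$ and $y$ have the values 2 and 1, so $|f(c)| = 3$. Hence $f$ is a nowhere-zero 6-flow.
\hfill $\square$

If all circuits of $R \cup Y$ are balanced, then we contract them and work in the resulting eulerian graph.
The next lemma provides a suitable vertex to start from. For a signed graph $(Q,\sigma)$ and a function $p : V(Q) \rightarrow \{0, \pm 1\}$ let
$$\|p\| = \sum_{e = ab \in E(Q)} |p(a) - \sigma(e)p(b)|.$$
This number does not change if we switch at a vertex $a$ and negate $p(a)$.

\begin{lemma} \label{good_vertex}
Let $(Q,\sigma)$ be a connected unbalanced signed graph in which all degrees are even and no edge is critical.
Then there is a vertex $z$ such that $\|p\| > 2$ for every $p : V(Q) \rightarrow \{0, \pm 1\}$ with $p(z) \neq 0$.
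\end{lemma}
{\bf Proof.} We use induction on $|V(Q)|$. We may assume that there is a nonzero function $p_0$ with $\|p_0\| \leq 2$, since otherwise every vertex has the required property.
Let $U = \{a : p_0(a) \neq 0\}$, and switch so that $p_0 = 1$ on $U$. Each negative edge of $Q[U]$ contributes 2 to $\|p_0\|$, and each edge between
$U$ and $V(Q) - U$ contributes 1.

If $U = V(Q)$, then $Q$ has at most one negative edge. So it is balanced or has a critical edge, a contradiction. Thus $U \neq V(Q)$.
Every edge-cut of $Q$ has a positive even number of edges. It follows that exactly two edges $e_1$ and $e_2$ leave $U$, that $Q[U]$ is connected,
and that all edges of $Q[U]$ are positive.

Obtain $Q'$ from $Q - U$ by adding an edge $e'$ of sign $\sigma(e_1)\sigma(e_2)$ between the ends of $e_1$ and $e_2$ outside $U$. The edge $e'$ may be a loop.
The graph $Q'$ is connected and has even degrees. If $Q'$ is balanced, then so is $Q$. If $Q' - e$ is balanced for some $e \neq e'$, then so is $Q - e$.
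If $Q' - e'$ is balanced, then so is $Q - e_1$. Hence $Q'$ is unbalanced and has no critical edge.

Let $z$ be a vertex of $Q'$ given by the induction hypothesis. Let $p : V(Q) \rightarrow \{0,\pm1\}$ satisfy $p(z) \neq 0$, and let $p'$ be its restriction to $V(Q')$.
By the triangle inequality, the contribution of $e'$ to $\|p'\|$ is at most the total contribution to $\|p\|$ of $e_1$, $e_2$ and a path in $Q[U]$ between their ends.
Therefore $\|p\| \geq \|p'\| > 2$. \hfill $\square$

\begin{lemma} \label{no_odd_circuit}
If all circuits of $R \cup Y$ are balanced and $(G,\sigma)$ has no critical edge, then $(G,\sigma)$ has a nowhere-zero 6-flow.
\end{lemma}
{\bf Proof.} Switch so that all edges of $R \cup Y$ are positive, and contract the circuits of $R \cup Y$.
This gives a connected signed graph $Q$ with edge set $B$, whose vertices we identify with these circuits.
The circuits have even length, so all degrees of $Q$ are even. Since $(G,\sigma)$ is unbalanced and has no critical edge, the same is true for $Q$.
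Let $Z_0$ be a vertex of $Q$ as in Lemma \ref{good_vertex}, and let $u$ be a vertex of $G$ on the circuit $Z_0$.
Let $x$ be a unit function on $H$ with $\delta x(u) = 2$ and $\delta x = 0$ elsewhere.
We will correct the boundary at $u$ without cancelling $x$ on any edge of $B$.

Define a digraph $D$ with vertex set $V(Q) \times \{\pm 1\}$. Each edge $e \in B$, with half-edges $h$ at $Z$ and $h'$ at $Z'$, gives the two arcs
$$(Z, x(h)) \rightarrow (Z', -x(h')) \qquad \mbox{and} \qquad (Z', x(h')) \rightarrow (Z, -x(h)).$$
Since $-x(h') = \sigma(e)x(h)$, for each $\varepsilon \in \{\pm 1\}$ one of these arcs joins $(Z,\varepsilon)$ and $(Z',\sigma(e)\varepsilon)$.

The outdegree of $(Z,\varepsilon)$ minus its indegree equals $\varepsilon \sum x(h)$, where $h$ runs over the half-edges of $B$ at $Z$.
The edges of $R$ are positive, so this sum equals $\sum_{v \in V(Z)} \delta x(v)$.
Hence the difference is $2$ at $(Z_0,1)$, it is $-2$ at $(Z_0,-1)$, and it is $0$ at all other vertices of $D$.

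\begin{claim} \label{dipath}
$D$ contains a directed path from $(Z_0,-1)$ to $(Z_0,1)$.
\end{claim}
{\bf Proof.} Let $W$ be the set of vertices that can be reached from $(Z_0,-1)$, and suppose that $(Z_0,1) \notin W$.
No arc leaves $W$, so by the degree count exactly two arcs enter $W$. Let $\chi$ be the indicator function of $W$, and put
$p(Z) = \chi(Z,1) - \chi(Z,-1)$. For an edge $e = ZZ'$ of $Q$ we have
$$|p(Z) - \sigma(e)p(Z')| \leq \sum_{\varepsilon = \pm 1} |\chi(Z,\varepsilon) - \chi(Z',\sigma(e)\varepsilon)|.$$
The right-hand side counts the arcs of $e$ with exactly one end in $W$. Thus $\|p\| \leq 2$.
But $p(Z_0) = -1$, contrary to the choice of $Z_0$. $\square$

Fix such a path $L$. Let $t$ be the edge function on $B$ which equals $kx$ on the edge $e$, where $k \in \{0,1,2\}$ is the number of arcs of $e$ on $L$.
Put $\beta = \delta(x+t)$. An arc of $L$ from $(Z,\varepsilon)$ to $(Z',\varepsilon')$ contributes $\varepsilon$ to $\beta$ at a vertex of $Z$, and
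$-\varepsilon'$ at a vertex of $Z'$.

If $Z \neq Z_0$, then $L$ visits each of $(Z,1)$ and $(Z,-1)$ at most once, and each visit contributes one term $+1$ and one term $-1$ on $Z$.
On $Z_0$, the first and the last arc of $L$ contribute $-1$ each, and $x$ contributes $+2$.
So on every circuit $Z$ of $R \cup Y$ the values of $\beta$ sum to zero, and their sum over any subset of $V(Z)$ has absolute value at most 2.

Let $z_1, \dots, z_n$ be the vertices of $Z$ in cyclic order. Any two of the partial sums $\beta(z_1) + \dots + \beta(z_i)$ differ by at most 2.
Hence there is an integer $\kappa$ such that
$$s_i = \kappa - \beta(z_1) - \dots - \beta(z_i) \in \{-1,0,1\} \qquad (1 \leq i \leq n).$$
Send $s_i$ from $z_i$ to $z_{i+1}$ along $Z$, with indices modulo $n$. Doing this on all circuits gives an edge function $s$ on $R \cup Y$
with $\delta s = -\beta$ and $|s(e)| \leq 1$.

Thus $g = x + t + s$ is a flow. It satisfies $1 \leq |g(e)| \leq 3$ for $e \in B$, and $|g(e)| \leq 2$ for $e \in R \cup Y$.
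Let $y$ be a flow that is a unit function on each circuit of $R \cup Y$ and vanishes on $B$. Then $g + 3y$ is a nowhere-zero 6-flow.
\hfill $\square$

Lemmas \ref{odd_circuit} and \ref{no_odd_circuit} together give the result of this section.

\begin{theorem} \label{unbalanced_thm}
A signed cubic graph with an unbalanced hamiltonian circuit and without a critical edge has a nowhere-zero 6-flow.
\end{theorem}

\section{Balanced hamiltonian circuits} \label{balanced}

This section proves the case of Theorem \ref{even_trail} that we need. We lift a flow modulo 4 by means of Tutte's factor theorem.
Nurse \cite{Nurse} used perfect matchings, and Echeverr\'ia and Henderschedt \cite{EH} used factors, to lift flows modulo 6.
The translation into a factor problem and the weights below follow \cite{EH}.

Let $K$ be a loopless graph and let $d$ assign a nonnegative integer to each vertex. A {\em $d$-factor} is a spanning subgraph in which every vertex $v$ has degree $d(v)$.
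For $X \subseteq V(K)$ write $d(X) = \sum_{v \in X} d(v)$. For disjoint sets $S,T \subseteq V(K)$, let $q(S,T)$ be the number of components $C$ of $K - (S \cup T)$
for which $d(V(C))$ plus the number of edges between $C$ and $T$ is odd. Put
$$\eta(S,T) = d(S) - d(T) + \sum_{v \in T} \deg_{K-S}(v) - q(S,T).$$

\begin{theorem} [\cite{Tutte}] \label{Tutte_thm}
$K$ has a $d$-factor if and only if $\eta(S,T) \geq 0$ for all disjoint sets $S,T \subseteq V(K)$. Moreover, $\eta(S,T) \equiv d(V(K)) \pmod 2$.
\end{theorem}

\begin{theorem} [\cite{WSZ}] \label{balanced_thm}
A signed cubic graph with a balanced hamiltonian circuit and without a critical edge has a nowhere-zero 6-flow.
\end{theorem}
{\bf Proof.} Let $H$ be a balanced hamiltonian circuit of $(G,\sigma)$. Switch so that all its edges are positive, and direct it cyclically.
Since no edge is critical, the number of negative chords is not 1. If this number is odd, choose a negative chord $c$, let $U$ be the set of its two ends,
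and let $G_0 = G - c$. Otherwise let $U = \emptyset$ and $G_0 = G$. In both cases $G_0$ has an even number $\nu$ of negative edges, and $\nu \geq 2$ if $U \neq \emptyset$.

As $|V(G) - U|$ is even, there is a function $r : E(H) \rightarrow \{\pm 1\}$ that changes its sign along $H$ exactly at the vertices outside $U$.
We look for a flow $f$ that sends $r(e)-4$, $r(e)$ or $r(e)+4$ along each edge $e$ of $H$, satisfies $|f(e)| = 2$ for each chord $e$ of $G_0$, and has the value
4 on both half-edges of $c$, if $c$ exists. Such a flow is a nowhere-zero 6-flow.

Let $G^*$ arise from $G_0$ by subdividing each positive edge once, and let $H^*$ be the circuit that arises from $H$.
We assign a set of allowed values to every edge of $G^*$. For $e \in E(H)$, the first half of $e$ gets $\{r(e)-4, r(e), r(e)+4\}$ and the second half gets the negatives of these
numbers. All other edges get $\{-2,2\}$. Put $b(v) = -4$ for $v \in U$, and $b(v) = 0$ for all other vertices of $G^*$.
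It suffices to find allowed values $g(e)$ whose sum over the edges at $v$ is $b(v)$, for every $v \in V(G^*)$.
Indeed, we can then give each half-edge of $G_0$ the value of the edge of $G^*$ that contains it.

Let $\alpha_e$ and $\beta_e$ be the least and the largest allowed value of $e \in E(G^*)$. Then $-\alpha_e, \beta_e \geq 3$ on $H^*$, and $-\alpha_e = \beta_e = 2$ elsewhere.
Obtain $K$ from $G^*$ by replacing each edge $e$ by $(\beta_e - \alpha_e)/4$ parallel copies, and let
$$d(v) = \frac{1}{4}\Big(b(v) - \sum_{e \ni v} \alpha_e\Big).$$
This is 2 or 3 on $V(G) - U$, it is 1 on $U$, and it is 2 or 1 at the subdividing vertices.
If a $d$-factor of $K$ uses $k_e$ copies of $e$, then $g(e) = \alpha_e + 4k_e$ is as required.

The sum of $\alpha_e$ over the two halves of a subdivided edge is $-8$ or $-4$. Hence
$$d(V(K)) = -|U| - \frac{1}{2}\sum_{e \in E(G^*)} \alpha_e \equiv \nu \equiv 0 \pmod 2.$$
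By Theorem \ref{Tutte_thm}, it remains to show that $\eta(S,T) > -2$ for all disjoint $S$ and $T$.

Define a weight $\omega(e) \geq 0$ for $e \in E(G^*)$. If $e$ has no end in $T$, then $\omega(e)$ is $-\alpha_e$ times the number of its ends in $S$.
If $e$ has no end in $S$, then $\omega(e)$ is $\beta_e$ times the number of its ends in $T$. Edges between $S$ and $T$ have weight 0.
Substituting the definition of $d$ yields
\begin{equation} \label{eta}
4\eta(S,T) = b(S) - b(T) + \sum_{e \in E(G^*)} \omega(e) - 4q(S,T).
\end{equation}
If $S \cup T$ does not meet $H^*$, then $b(S) = b(T) = 0$ and $K - (S \cup T)$ is connected. So $\eta(S,T) \geq -1$.

Assume now that $S \cup T$ meets $H^*$. A component of $K - (S \cup T)$ that meets $H^*$ is joined to $S \cup T$ by at least two edges of $H^*$, which have total weight at least 6.
Every other component is a single vertex that subdivides a chord, and its two edges have total weight 4.
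Thus $\sum \omega(e) \geq 4q(S,T)$. Also $b(S) - b(T) \geq -8$, and so $\eta(S,T) \geq -2$ by (\ref{eta}).

Suppose that equality holds. Then $\emptyset \neq U \subseteq S$, all vertices of $H^*$ lie in $S \cup T$, and no edge of $G^*$ has both ends in $S$ or both ends in $T$.
So the vertices of $H^*$ lie alternately in $S$ and $T$, which gives $V(G) \subseteq S$.
But $\nu \geq 2$, and a negative chord of $G_0$ is an edge of $G^*$ with both ends in $V(G)$, a contradiction.
\hfill $\square$

\section{Supereulerian graphs and their flow spectrum} \label{spectrum}

We pass from cubic graphs to the general case by the standard device of replacing vertices by circuits. A reduction of this kind is also used in \cite{WSZ}.

\medskip
\noindent {\bf Proof of Theorem \ref{main_theorem}.} We may assume that $G$ has an edge. Let $T$ be a spanning closed trail with at least one edge.
Replace each vertex $v$ by a circuit $C_v$ of positive edges that has one vertex for each half-edge at $v$, and attach the half-edges to these vertices in the following cyclic order.
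If $T$ passes through $v$ by the pairs of half-edges $(h_1,h_1'), \dots, (h_k,h_k')$, then we take first $h_1$, next all half-edges at $v$ that are not used by $T$, and then
$h_1', h_2, h_2', \dots, h_k, h_k'$.

The resulting signed graph $(G',\sigma')$ is cubic. The trail $T$ extends to a hamiltonian circuit of $G'$, by following $C_v$ from $h_i$ to $h_i'$ at the $i$-th passage through $v$.

We check that $(G',\sigma')$ has no critical edge. Suppose that $G' - e$ is balanced. Each graph $C_v - e$ is connected and has only positive edges.
Contracting these graphs shows that $G - e$ is balanced if $e \in E(G)$, and that $G$ is balanced otherwise.
Since $(G,\sigma)$ has no critical edge, it is balanced in both cases. Then $(G',\sigma')$ is balanced, so $e$ is not critical.

By Theorem \ref{unbalanced_thm} or Theorem \ref{balanced_thm}, $(G',\sigma')$ has a nowhere-zero 6-flow.
Summing its boundary over each circuit $C_v$ shows that its restriction to $E(G)$ is a nowhere-zero 6-flow on $(G,\sigma)$. \hfill $\square$

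\medskip
The bound is attained. Let $G_n$ be a circuit of length $2n$ in which every second edge is doubled. For $n \geq 3$, Schubert and Steffen \cite{SS} showed that
$G_n$ has a signature with integer flow number 6. In this signature some two parallel edges have different signs, so there are hamiltonian circuits of both kinds.
Hence 6 cannot be replaced by 5 in any of Theorems \ref{main_theorem}, \ref{unbalanced_thm} and \ref{balanced_thm}.

Schubert and Steffen \cite{SS} also proved that $\{3,4\} \subseteq \overline{{\cal S}}(G)$ for every connected cubic graph $G$ on more than two vertices that has a 1-factor.
A signed cubic graph has no nowhere-zero 2-flow, so Theorem \ref{main_theorem} adds the following upper bound.

\begin{corollary}
If $G$ is a hamiltonian cubic graph on more than two vertices, then $\{3,4\} \subseteq \overline{{\cal S}}(G) \subseteq \{3,4,5,6\}$.
\end{corollary}

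A graph with two edge-disjoint spanning trees is supereulerian \cite{Jaeger}, and the proportion of hamiltonian graphs among the labelled simple cubic graphs on $2n$ vertices
tends to 1 \cite{RW}. This gives two further consequences.

\begin{corollary}
1) Conjecture \ref{Bouchet_conj} holds for signed graphs with two edge-disjoint spanning trees. \\
2) For almost all cubic graphs $G$, every flow-admissible signed graph $(G,\sigma)$ has a nowhere-zero 6-flow.
\end{corollary}

\section{Concluding remarks} \label{remarks}

Every hamiltonian cubic graph is 3-edge-colorable. In Section \ref{unbalanced} the 2-factor $R \cup B$ is a single unbalanced circuit, so only one vertex $u$ needs a correction.
For an arbitrary 3-edge-coloring, each unbalanced circuit of $R \cup B$ needs its own correction, and these corrections compete for the same edges.
We have not been able to make them compatible. The following case of Conjecture \ref{Bouchet_conj} therefore remains open, with 8 as the best bound known to us \cite{LMSZ}.

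\begin{problem}
Does every flow-admissible signed 3-edge-colorable cubic graph have a nowhere-zero 6-flow?
\end{problem}

For hamiltonian cubic graphs, only the values 5 and 6 of the spectrum are left undecided.

\begin{problem}
Characterize the hamiltonian cubic graphs $G$ with $6 \in \overline{{\cal S}}(G)$.
\end{problem}

\end{document}
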